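\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Tc}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}

\title{Genealogy of semipushed fronts in wide habitats:\\ a Beta coalescent with a new exponent}
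\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a locally regulated population, with $N$ individuals per unit volume, that invades the cylinder $\R\times(\R/\ell\mathbb Z)^d$ as a semipushed front. The theory of fronts on the line attaches to such an invasion an exponent $\alpha\in(1,2)$ and predicts a Beta$(2-\alpha,\alpha)$ genealogy.

We prove that the exponent changes in a wide habitat. If $\ell\gg\sqrt{\log N}$, and $\log\ell$ is below a small power of $\log N$, then for every $d\ge1$ the genealogy converges to the Beta$(2-p,p)$ coalescent with $p=2\alpha/(\alpha+1)$, on an explicit timescale. The threshold is sharp: when $\ell/\sqrt{\log N}$ has a finite limit, we obtain an explicit $\Lambda$-coalescent of index $\alpha$. The new exponent comes from the lateral spreading of the bumps that rare pioneers create on the front.
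\end{abstract}

\section{Introduction}

\subsection{Context}

\paragraph{Genealogies of noisy fronts.}
The ancestry of an expanding population is carried by the individuals close to its front. Birzu, Hallatschek and Korolev \cite{BHK18,BHK21} argued that fronts fall into three classes: pulled, semipushed and fully pushed. In the middle class the speed is set by the bulk of the front, while genetic drift is driven by rare individuals far ahead of it. Each semipushed front has an exponent $\alpha\in(1,2)$. For a population of density $N$, the predicted genealogy is the Beta$(2-\alpha,\alpha)$ coalescent on the timescale $N^{\alpha-1}$.

Rigorous support comes from a branching Brownian motion with absorption. Tourniaire \cite{Tou} showed that its size converges to an $\alpha$-stable continuous-state branching process. Foutel-Rodier, Schertzer and Tourniaire \cite{FST} obtained the corresponding genealogy, and identified $\alpha$ as the tail index of the reproductive value of a typical particle.

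\paragraph{Regulation and dimension.}
Two features of real invasions are absent from that model. Its particles do not interact, so the position of the front is imposed from outside. Its habitat is also one-dimensional. We study a population that regulates its own density and has one or more lateral directions, so that its front is free to bend. We find that the genealogy is a Beta coalescent, but that its index is \emph{not} the tail index of the reproductive value.

\subsection{A locally regulated population}

Fix $d\ge1$. For $\ell=\ell_N\ge1$, let $\T=(\R/\ell\mathbb Z)^d$, and write $z=(x,y)$ for a point of $\R\times\T$. The case $d=1$ is a two-dimensional habitat. Let $\gamma_t$ and $\pi_t$ be the transition densities of standard Brownian motion on $\R$ and on $\T$. The dispersal kernel is $K(z)=\gamma_1(x)\pi_1(y)$. We are given a growth function $g$, and we set $G(\rho)=g(\rho)/\rho$.

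Generation $n$ is a set $\Nc_n$ of individuals with positions $z_u=(x_u,y_u)$. Given the past, the children of the individuals $u\in\Nc_n$ form independent Poisson processes with intensities
\[
G(\rho_n(z))K(z-z_u)\dd z,\qquad\text{where}\quad \rho_n(z)=\frac1N\sum_{u\in\Nc_n}K(z-z_u).
\]
Thus generation $n+1$ is Poisson with intensity $Ng(\rho_n)$. The deterministic counterpart of this model is the integrodifference equation $\rho_{n+1}=K*g(\rho_n)$, see \cite{Wei}.

\begin{hyp}[Semipushed wave]\label{hyp:wave}
The function $g\in C^2([0,\infty))$ and its first two derivatives are bounded, $g>0$ on $(0,\infty)$ and $g'>0$ on $[0,1]$. Moreover $g(0)=0$, $g(1)=1$ and $g'(1)<1<R:=g'(0)$. There are $\mu>\sqrt{2\log R}$ and a decreasing function $\phi$ with $\phi(-\infty)=1$ such that
\[
\phi(x)=\int_\R\gamma_1(x+\mu-x')g(\phi(x'))\dd x',\qquad \phi(x)\sim e^{-\lambda_+x}\quad\text{as }x\to\infty,
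\]
where $\beta=\sqrt{\mu^2-2\log R}$ and $\lambda_\pm=\mu\pm\beta$. Finally, $\alpha:=\lambda_+/\lambda_-$ belongs to $(1,2)$, that is, $\mu>3\beta$.
\end{hyp}

The wave has speed $\mu$. It is pushed because it decays at the faster of the two rates $\lambda_\pm$ allowed by the linearised equation. The letters $\mu,\beta,\alpha$ have the same meaning as in \cite{FST}.

\begin{rem}
Every pair $\mu>3\beta>0$ occurs. Take $f(x)=(1+e^{\lambda_+x})^{-1}$, $\phi=(\gamma_1*f)(\cdot+\mu)$ and $g=f\circ\phi^{-1}$. Both $f$ and $\phi$ are smooth functions of $e^{\mp\lambda_+x}$ near $\pm\infty$. Hence $g$ is smooth on $[0,1]$, with $g'(0)=e^{(\mu^2-\beta^2)/2}$ and $0<g'(1)<1$. It remains to extend $g$ beyond $1$ and to translate $\phi$.
\end{rem}

\begin{hyp}[Width]\label{hyp:width}
As $N\to\infty$, $\log\ell=o\big((\log N)^{1/100}\big)$.
\end{hyp}

This allows $\ell$ to be any power of $\log N$. We start from the wave: $\Nc_0$ is Poisson with intensity $Ng(\phi(x))\dd z$.

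\section{Main results and heuristics}

\subsection{Convergence of the genealogy}

In the $\Lambda$-coalescent \cite{Pit,Sag}, each group of $j\ge2$ blocks among $i$ merges at rate $\int x^{j-2}(1-x)^{i-j}\Lambda(\mathrm dx)$. Fix a sample size and $t_0>0$. Given a timescale $t_N$, let $n_N=\lfloor t_0t_N\rfloor$. Draw the sample independently and uniformly from the $\lceil N\ell^d\rceil$ rightmost individuals of generation $n_N$. For $t\in[0,t_0]$, let $\mathcal P^N(t)$ be the partition of the sample according to ancestors in generation $n_N-\lfloor tt_N\rfloor$.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{hyp:wave} and \ref{hyp:width} hold and that $\ell/\sqrt{\log N}\to\infty$. Set
\[
p=\frac{2\alpha}{\alpha+1}=1+\frac\beta\mu,\qquad
t_N=c_*\,N^{\alpha-1}\,\ell^{d(p-1)}\,(\log N)^{d(\alpha-p)/2},
\]
where $c_*=c_*(g,d)>0$ is determined by \eqref{eq:tN}. Then the finite-dimensional distributions of $\mathcal P^N$ converge to those of the Beta$(2-p,p)$ coalescent, with
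\[
\Lambda(\mathrm dx)=p\,x^{1-p}(1-x)^{p-1}\dd x.
\]
\end{theorem}

Since $p<\alpha$, widening the habitat makes large mergers more prominent. As $\alpha\uparrow2$, the Beta$(2-\alpha,\alpha)$ coalescent approaches Kingman's coalescent, whereas $p\uparrow4/3$. The exponent $p$ does not depend on $d$.

The second result shows that $\sqrt{\log N}$ is the right threshold. Put
\begin{equation}\label{eq:const}
L=\frac{\log N}{\lambda_-},\qquad T=\frac L\beta,\qquad \kappa=\frac\mu{\lambda_-}=\frac\alpha p,\qquad
\theta=\frac{\int e^{2\mu x}g'(\phi)\phi'^2\dd x}{\lambda_-\lambda_+\int e^{2\mu x}g(\phi)\phi\dd x}.
\end{equation}

\begin{theorem}\label{thm:cross}
Suppose that Assumption~\ref{hyp:wave} holds and that $\ell/\sqrt T\to\vartheta\in[0,\infty)$. Let $\Theta$ be the heat kernel of the unit torus at time $\vartheta^{-2}$, with $\Theta\equiv1$ if $\vartheta=0$. Let
\[
\Phi(u)=1-\frac{\int(1+u\Theta)^{\kappa-\theta}}{\int(1+u\Theta)^\kappa},\qquad t_N=c_*'(N\ell^d)^{\alpha-1},
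\]
with $c'_*$ determined by \eqref{eq:tN}. Then the finite-dimensional distributions of $\mathcal P^N$ converge to those of the $\Lambda$-coalescent for which $x^{-2}\Lambda(\mathrm dx)$ is the image under $\Phi$ of the measure $\alpha u^{-1-\alpha}\dd u$ on $(0,\infty)$.
\end{theorem}

As $x\to0$, events involving a fraction at least $x$ of the population have rate of order $x^{-\alpha}$ in Theorem~\ref{thm:cross}, and of order $x^{-p}$ in Theorem~\ref{thm:main}.

The exponent $1/100$ is not optimised. We do not treat widths that are powers of $N$, or the whole space.

\subsection{Related literature}

Besides \cite{Tou,FST}, genealogies of branching models of fronts are known in the pulled case \cite{BBS} and in the fully pushed case \cite{ST}. Beta coalescents arise in non-spatial models with heavy-tailed offspring \cite{Sch} and in a solvable model with selection \cite{CM}. Among locally regulated models on the line, Etheridge and Penington \cite{EP} obtained Kingman's coalescent for bistable fronts. Etheridge, Forien, Hughes and Penington \cite{EFHP} recently proved Brownian fluctuations of the position of fully pushed fronts, and left the semipushed regime open. In two dimensions, the effect of front roughness on ancestry has been studied by simulation and scaling arguments, see \cite{CKNB}. We know of no earlier derivation, rigorous or heuristic, of the exponent $p$ or of the threshold $\sqrt{\log N}$.

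The proof uses several existing ideas. The picture of a deterministic front disturbed by rare pioneers is due to Brunet, Derrida, Mueller and Munier \cite{BDMM}. Detecting pioneers with a barrier and measuring them by a martingale limit follows \cite{BBS,Tou,FST}. Tracking a neutral fraction inside a front follows \cite{HN,GGHR,EP}. Describing a nearly planar front by a height function is classical \cite{Kap,MN}, as is the Cole--Hopf transform of the height \cite{KPZ}.

\subsection{Heuristics}

An individual at distance $x$ ahead of the front has reproductive value $e^{\lambda_-x}/N$, which is of order one at $x=L$. Colonies with total value above $s$ are founded at a rate proportional to $\ell^dN^{1-\alpha}s^{-\alpha}$. This is the mechanism of \cite{FST}.

The part of a colony that carries this value meets the front $T$ generations later. By then it has spread laterally over a distance $\sqrt T$. It lifts the front to the height $h(y)$ given by
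\[
e^{\lambda_-h(y)}=1+c_1s\,\pi_T(y),
\]
for a constant $c_1$. If $\ell\gg\sqrt T$, this is a localised bump. When the bump is high, it consists mostly of descendants of the colony.

The bump then spreads according to $\partial_th=\frac12\Delta h+\frac\mu2|\nabla h|^2$. This equation conserves $\int e^{\mu h}$, rather than $\int e^{\lambda_-h}$. We show that the share of this integral that belongs to the colony is conserved too. The colony therefore ends up as a fraction $M/(M+\ell^d)$ of the front, where $M\approx\int(c_1s\pi_T)^{\kappa}$. The tail index of $M$ is $\alpha/\kappa=p$, which gives the Beta$(2-p,p)$ coalescent.

Sections~\ref{sec:spec}--\ref{sec:resp} prove this description of a single event, by deterministic arguments. Section~\ref{sec:tip} shows that the events are isolated and finds their law. Section~\ref{sec:proof} deals with the ancestral lineages.

\subsection{Notation}

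From now on generation $n$ is shifted to the left by $\mu n$. Set
\[
\K\nu(z)=\int K(x+\mu-x',y-y')\,\nu(\mathrm dz').
\]
On functions, $\K=\K_1P$, where $\K_1$ acts on $x$ and $P$ is convolution with $\pi_1$. In the moving frame $\rho_n=\K\nu_n$ with $\nu_n=N^{-1}\sum_{u\in\Nc_n}\delta_{z_u}$, and generation $n+1$ has intensity $Ng(\rho_n)$. We have $\phi=\K_1g(\phi)$ and
\begin{equation}\label{eq:exp}
R\,\K_1e^{-\lambda x}=e^{((\lambda-\mu)^2-\beta^2)/2}\,e^{-\lambda x}.
\end{equation}
Constants $c,C>0$ depend only on $g$, $d$, $t_0$ and the sample size, and $N$ is always large. ``With high probability'' (w.h.p.) means with probability tending to one. Table~\ref{tab} lists the scales. We use without comment that $\ell$ and $L$ are $e^{o(H)}$, and that $e^{-cH^4}\ll\eta^j\ll e^{-CH^3}$ for every fixed $j>0$.

\begin{table}[ht]\centering
\begin{tabular}{ll}\toprule
$H=L^{1/100}$ & order of the largest bump that we allow\\
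$J=H^2\sqrt L$ & half-length of the period in which a colony lifts the front\\
$B=\lceil e^H\rceil$ & time allowed for the front to become flat again\\
$\eta=\exp(-H^{7/2})$ & precision\\
$\lambda_*=\lambda_-+1/L$ & decay rate of the noise\\
$\omega_1=1\wedge e^{-\mu x}$, $\omega_2=e^{-\mu x}$ & weights for the two linearised equations\\
$\varpi=e^{-\lambda_-x+\mu|x|/6}$ & weight for the population ahead of the front\\
\bottomrule\end{tabular}
\caption{Scales and weights.}\label{tab}
\end{table}

\section{Spectral theory of the wave}\label{sec:spec}

Two operators $\mathcal A_if=\K_1(V_if)$ play a role. The first governs perturbations of the density, and the second governs neutral subpopulations. They are given, with their eigenfunctions, by
\[
V_1=g'(\phi),\quad\phi_1=-\phi',\qquad V_2=G(\phi),\quad \phi_2=\phi .
\]
We have $\mathcal A_i\phi_i=\phi_i>0$. Differentiating the Gaussian kernel in $\phi=\K_1g(\phi)$ shows that $|\phi^{(j)}|\le C(1\wedge e^{-\lambda_+x})$ for $j\le3$, that $\phi'(-\infty)=0$, and that $\phi_1\sim\lambda_+e^{-\lambda_+x}$ at $+\infty$. Define
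\[
I_i=\int e^{2\mu x}V_i\phi_i^2\dd x,\qquad \psi_i=I_i^{-1}e^{2\mu x}V_i\phi_i,\qquad \Pi_if=\langle\psi_i,f\rangle\phi_i,
\]
where the bracket is the integral over $x$.

\begin{lemma}\label{lem:gap}
For $i=1,2$ we have $\Pi_i\mathcal A_i=\Pi_i$ and
\begin{equation}\label{eq:orth}
\langle\psi_i,\phi_i'+\mu\phi_i\rangle=0,\qquad \mathcal A_i\omega_i\le(1-c)\omega_i+C\phi_i.
\end{equation}
There is a norm $\|f\|_i$, equivalent to $\sup|f|/\omega_i$, in which $\mathcal A_i-\Pi_i$ has norm at most $1-c$.
\end{lemma}

\begin{proof}
The operator $\K_1$ is symmetric with respect to $e^{2\mu x}\dd x$, which gives $\Pi_i\mathcal A_i=\Pi_i$. The operator $\partial_x+\mu$ is antisymmetric and commutes with $\K_1$. So $(\partial_x+\mu)\K_1$ is antisymmetric. Its quadratic form vanishes at $V_i\phi_i$, which is the first claim in \eqref{eq:orth}.

By \eqref{eq:exp}, $\mathcal A_i\omega_i/\omega_i$ tends to $e^{-\beta^2/2}$ at $+\infty$. At $-\infty$ it tends to $g'(1)$ if $i=1$, and to $e^{-\mu^2/2}$ if $i=2$. This gives the second claim.

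The Markov kernel $f\mapsto\mathcal A_i(\phi_if)/\phi_i$ has a positive continuous density and invariant law $\psi_i\phi_i$. By \eqref{eq:orth}, it satisfies a geometric drift condition for the function $\omega_i/\phi_i$, which has compact sublevel sets. Harris's theorem \cite{HM} gives exponential convergence in the supremum norm weighted by this function, that is, $\|(\mathcal A_i-\Pi_i)^jf/\omega_i\|_\infty\le Ce^{-cj}\|f/\omega_i\|_\infty$. Take $\|f\|_i=\sum_{j\ge0}e^{cj/2}\|(\mathcal A_i-\Pi_i)^jf/\omega_i\|_\infty$.
\end{proof}

Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Since $\lambda_->2\mu/3$, we have $\chi\varpi^2\le\omega_1$. The next lemma measures the effect of a slowly decaying tail on the front.

\begin{lemma}\label{lem:flux}
Let $\mathcal B_if=\mathcal A_i(\chi f)-\chi R\K_1f$. If $|f|\le\varpi$, then $|\mathcal B_if|+|(\mathcal B_if)'|\le C\omega_1$. For $f_i=\mathcal B_ie^{-\lambda_-x}$ and $a_i=\langle\psi_i,f_i\rangle$, we have
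\[
a_1=\beta R\lambda_+/I_1,\qquad a_2=\beta R/I_2 .
\]
In particular, $\theta=a_2/(a_1\lambda_-)$.
\end{lemma}

\begin{proof}
Write
\[
\mathcal B_if=\K_1\big((V_i-R)\chi f\big)+R\int\gamma_1(x+\mu-x')(\chi(x')-\chi(x))f(x')\dd x'.
\]
We have $|V_i-R|\le C\phi$, and the second integrand vanishes unless $|x-x'|\ge|x|-1$. The bounds follow.

Put $F=\chi e^{-\lambda_-x}$, so that $f_i=\mathcal A_iF-F$. Since $\psi_i$ is a left eigenfunction,
\[
\int_{-\infty}^M\psi_if_i=\iint\psi_i(x)\gamma_1(x+\mu-x')V_i(x')F(x')\big(\ind_{x<M}-\ind_{x'<M}\big)\dd x\dd x'.
\]
Moreover $Re^{\lambda_-t}\gamma_1(t+\mu)=\gamma_1(t+\beta)$. As $M\to\infty$, the right side therefore tends to $\beta\lim_{x\to\infty}e^{-\lambda_-x}\psi_i(x)$, which is the stated value.
\end{proof}

The height of the front will evolve by the map $\Hc h=\mu^{-1}\log Pe^{\mu h}$. This map is monotone and commutes with the addition of constants. Hence it is $1$-Lipschitz in supremum norm and does not increase $\osc h=\sup h-\inf h$.

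\begin{lemma}\label{lem:heat}
Let $A\ge1$ and $t\ge1$.
\begin{enumerate}
\item[(i)] For $i=1,2$, $\;|\nabla^iP^tF|\le C(A/t)^{i/2}\big(P^t|F|+e^{-A}\|F\|_\infty\big)$. In particular, $|\nabla^i\pi_T|\le C(A/L)^{i/2}(\pi_T+e^{-A})$.
\item[(ii)] If $t$ is an integer and $\osc h,\osc\tilde h\le A$, then
\[
\|\nabla(\Hc^th-\Hc^t\tilde h)\|_\infty\le C\sqrt{A/t}\;e^{-ct/\ell^2}\osc(h-\tilde h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), lift $F$ to $\R^d$, differentiate the Gaussian kernel, and split the integral at distance $C\sqrt{At}$.

For (ii), interpolate linearly between $\tilde h$ and $h$. The derivative of $\Hc^t$ in the direction $f$ is $P^t(fZ)/P^tZ$, where $\sup Z/\inf Z\le e^{\mu A}$. By (i), its gradient is at most $C\sqrt{A/t}\,\osc f$. For $t=\lceil\ell^2\rceil$ we have $c\le\ell^d\pi_t\le C$, so this Markov kernel dominates a fixed multiple of the probability density $Z/\int Z$. Hence $\Hc^{\lceil\ell^2\rceil}$ contracts $\osc(h-\tilde h)$ by a factor $1-c$. Use the contraction during the first $\lfloor t/2\rfloor$ steps, and the gradient bound for the remaining ones.
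\end{proof}

\section{Decomposition of the front}\label{sec:dec}

We first remove the noise far behind the front. In the \emph{truncated system}, $\nu_n$ is replaced by its conditional mean $g(\rho_{n-1})\dd z$ on $\{x\le-N^3\}$. Here $\rho_{-1}=\phi$. By Lemma~\ref{lem:trunc}, w.h.p. this changes neither the individuals in $\{x>-N^2\}$ nor their ancestors, up to generation $N$. We work with the truncated system from now on. Let $\Fc_n$ be its history up to generation $n$. Define
\[
\mathsf M_n=\nu_n-g(\rho_{n-1})\dd z,\qquad \xi_n=\K\mathsf M_n,\qquad w_n=R\K w_{n-1}+\xi_n,\quad w_{-1}=0 .
\]
Thus $\rho_n=\K g(\rho_{n-1})+\xi_n$, and $w_n$ is the noise transported by the linear dynamics.

We write $F^h(x,y)=F(x-h(y),y)$. We now define by recursion a height $h_n:\T\to\R$, starting from $h_{-1}=0$. Given $h_n$, define the remainder $r_n$ and the mean height $b_n$ by
\begin{equation}\label{eq:dec}
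\rho_n=\phi^{h_n}+\chi^{h_n}w_n+r_n^{h_n},\qquad b_n=\ell^{-d}\int_\T h_n .
\end{equation}
The \emph{lead} of $u\in\Nc_n$ is $\bar x_u=x_u-b_n$, and its \emph{value} is $m_u=e^{\lambda_-\bar x_u}/N$.

\begin{definition}[Excursions]
Set $\tau_0'=0$. Let $\tau_k$ be the first generation $n\ge\tau'_{k-1}$ in which some lead exceeds $L-H^4$, and let $\tau_k'=\tau_k+\lceil H^5\rceil$. The \emph{colony} and the \emph{size} of the $k$-th excursion are
\[
\Cc_k=\{u\in\Nc_{\tau_k'}:\bar x_u>L-H^6\},\qquad s_k=\frac1N\sum_{u\in\Cc_k}e^{\lambda_-(x_u-b_{\tau_k})}.
\]
\end{definition}

We omit the index $k$ for the most recent excursion. Let $y_*$ be the lateral position of the rightmost member of $\Cc$, or $0$ if $\Cc$ is empty. Let $I=\{n:|n-\tau-T|\le J\}$ and
\[
S_n(y)=\frac sR\,\gamma_T\big(\beta(n-\tau-T)\big)\,\pi_T(y-y_*)\,\ind_{n\in I},\qquad \sigma_n=e^{-\lambda_-(h_n-b_\tau)}S_n .
\]
Before the first excursion, $\sigma_n=0$. The recursion for the height is
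\begin{equation}\label{eq:h}
h_{n+1}=\Hc h_n+e_n,\qquad e_n=a_1\sigma_n+P\langle\psi_1,r_n\rangle .
\end{equation}
Note that $h_{n+1}$ is $\Fc_n$-measurable. For $n\ge\tau'$, we follow the colony through
\[
v_{\tau'}=\K[\ind_\Cc\,\nu_{\tau'}],\qquad v_{n+1}=\K\Big[\frac{v_n}{\rho_n}\nu_{n+1}\Big],\qquad w^\Cc_n=(R\K)^{n-\tau'}v_{\tau'} .
\]
Given the positions in all generations, individuals choose their parents independently, with probabilities proportional to the dispersal kernel. Hence $v_n(z)/\rho_n(z)$ is the conditional probability that an individual at $z$ in generation $n+1$ descends from $\Cc$.

\begin{definition}[Good generations]
Generation $n$ is \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] All leads are at most $L+H^3$, and $\int e^{\lambda_-(x-b_n)}\dd\nu_n\le e^{H^3}$.
\item[(G2)] Let $A\in\{H^4,H^6\}$ and $n-3B\le n'\le n$. If $u\in\Nc_n$ and $u'\in\Nc_{n'}$ have leads above $L-A$, then $n-n'<HA$ and $|y_u-y_{u'}|\le H^8$.
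\item[(G3)] If no lead in $\Nc_{n-1}$ exceeds $L-H^4$, then no lead in $\Nc_n$ exceeds $L-H^4/2$.
\item[(G4)] For $q=1$, and for $q=v_{n-1}/\rho_{n-1}$ when this is defined,
\[
\big|\K[q\,\ind_{x\le b_n+L-H^4/2}\,\mathsf M_n]\big|\le\eta^6\big(1\wedge e^{-\lambda_*(x-b_n)}\big).
\]
\item[(G5)] If $n=\tau_k'$, then $s_k\le e^H$.
\end{enumerate}
Let $n_\dagger$ be the first generation that is not good. The construction stops there.
\end{definition}

All the objects in this section depend only on positions, and not on parentage. By (G2), excursions before $n_\dagger$ are more than $3B$ generations apart, and leads above $L-H^4$ occur only during the intervals $[\tau_k,\tau_k')$.

\section{Response of the front to an excursion}\label{sec:resp}

This section is deterministic. All estimates are uniform over the generations $n<n_\dagger$.

\subsection{The height of the front}

Let $t\ge0$ be the time elapsed in generation $n$ since the beginning of the latest interval $I$. Set
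\[
\eps_n=\eta+(J+t)^{-2/5}e^{-t/\sqrt B},
\]
and $\eps_n=\eta$ if no such interval has begun. Then $\eps_{n+1}\ge(1-o(1))\eps_n$, and $\eps_n\le2\eta$ except when $\min I\le n<\tau+B$. Moreover,
\begin{equation}\label{eq:eps}
\sum_{n=\tau}^{\tau+3B}\eps_n^3\le CJ^{-1/5},\qquad \frac JL=\frac{H^4}J=o(\eps_n^2)\ \text{ for }n\in I,\qquad H^{9/2}=o(J^{1/10}).
\end{equation}
Put $U_n=1+a_1\lambda_-\sum_{\tau\le j<n}S_j$. The explicit approximation of the height is defined by $h^0_\tau=b_\tau$ and
\[
h^0_{n+1}=b_\tau+\lambda_-^{-1}\log U_{n+1}\ \text{ for }n\in I,\qquad h^0_{n+1}=\Hc h_n^0\ \text{ for }n\notin I .
\]
We write $[h]=\sup_{|y-y'|\le1}|h(y)-h(y')|$.

\begin{proposition}\label{prop:front}
The following hold for $n<n_\dagger$.
\begin{enumerate}
\item[(a)] We have $[h_n]\le\eps_n$, $\sigma_n\le CJ/L$, and $|h_n-b_{n'}|\le CH$ for $n-4B\le n'\le n$. If $\tau\le n\le\tau+3B$, then $\|h_n-h_n^0\|_\infty\le CJ^{-1/5}$.
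\item[(b)] For every $y$, $\|r_n(\cdot,y)\|_1\le C_1\eps_n^2$ and $|\langle\psi_1,r_n(\cdot,y)\rangle|\le C\eps_n^3$, where $C_1$ is a constant.
\item[(c)] For all $x,y,y'$,
\[
\big|w_n(x+h_n(y'),y')-\sigma_n(y)e^{-\lambda_-x}\big|\le C\big(\eps_n\sigma_n(y)+\eta^5\big)e^{|y-y'|}\varpi(x).
\]
If $n\ge\tau'$, the same holds for $w_n^\Cc$, and $|w_n-w_n^\Cc|\le e^{CH}\eta^6e^{-\lambda_*(x-b_n)}$.
\item[(d)] If $n=\tau$, the individuals with lead above $2L/3$ have total value at most $\eta^5$. If $n=\tau'$, the same is true after removing $\Cc$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$. The bounds are trivial for $n=-1$, and we assume them for all $j<n$. Then $\sigma_j\le\eps_j^2$ by \eqref{eq:eps}, and $e_j=a_1\sigma_j+O(\eps_j^3)$.

\medskip\noindent\emph{Step 1. The height.}
Within $I$, the ratio of consecutive terms $S_j$ is $e^{O(J/L)}$, and the first $\lceil L/J\rceil$ terms are at most $e^{H-cH^4}$. Hence
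\begin{equation}\label{eq:S}
S_j\le C(J/L)(U_j-1)+\eta^5 .
\end{equation}
In particular $S_j/U_j\le CJ/L$. For $j\in I$, the function $U_j-1$ is a multiple of $\pi_T(\cdot-y_*)$, with coefficient at most $Ce^H$. Lemma~\ref{lem:heat}(i) gives $|\nabla^ih^0_j|\le C(H/L)^{i/2}$ for $i=1,2$, so that $\Hc h^0_j=h^0_j+O(H/L)$. It follows that both $F_j=h_j$ and $F_j=h_j^0$ satisfy
\[
F_{j+1}=\Hc F_j+a_1S_je^{-\lambda_-(\Hc F_j-b_\tau)}+O(\eps_j^3),\qquad \tau\le j<n.
\]
The map $x\mapsto x+a_1S_je^{-\lambda_-(x-b_\tau)}$ has derivative in $[0,1]$ for $x\ge h_j^0-1$. So $\|h_j-h_j^0\|_\infty$ grows by at most $C\eps_j^3$ per step. It starts from $\osc h_\tau\le C\ell\eta$. With \eqref{eq:eps}, this proves the last claim of (a), and then the bound on $\sigma_n$.

We also get $|h_n-b_\tau|\le CH$ for $\tau\le n\le\tau+3B$. At all other times the oscillation and the increments of $h$ are $O(\ell\eta)$. This gives the bound on $h_n-b_{n'}$.

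Finally, write $h_n=\sum_{j<n}\big(\Hc^{n-1-j}h_{j+1}-\Hc^{n-1-j}\Hc h_j\big)$. By Lemma~\ref{lem:heat}(ii),
\[
[h_n]\le C\sqrt H\sum_{j<n}\frac{e^{-c(n-j)/\ell^2}}{\sqrt{n-j}}\big(\eps_j^3+\|\sigma_j\|_\infty\big)
\le CH^{9/2}(J+t)^{-1/2}e^{-t/\sqrt B}+C\sqrt H\ell\eta^3 .
\]
The first term on the right is absent before the first interval $I$. By \eqref{eq:eps}, the right side is $o(\eps_n)$.

\medskip\noindent\emph{Step 2. The noise.}
Let $j\le n$, and let $\xi_j'=\K[\ind_{x>b_j+L-H^4/2}\mathsf M_j]$ be the part of $\xi_j$ not covered by (G4).

Suppose that $j$ lies in no interval $(\tau_k,\tau_k']$. Then no lead in $\Nc_{j-1}$ exceeds $L-H^4$. By (G3), $\nu_j$ does not charge $\{x>b_j+L-H^4/2\}$. On this set $g(\rho_{j-1})\le e^{-cH^8}e^{-\lambda_*(x-b_j)}$, by (G1) and Gaussian decay. Therefore
\begin{equation}\label{eq:noise}
|\xi_j|\le2\eta^6\big(1\wedge e^{-\lambda_*(x-b_j)}\big).
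\end{equation}
The same bound holds for $\K[q\mathsf M_j]$, with $q$ as in (G4).

Suppose that $j\in(\tau_k,\tau_k']$. By (G1), $\int e^{\lambda_*(x-b_j)}\dd|\mathsf M_j|\le Ce^{H^3}$. Hence, by \eqref{eq:exp},
\begin{equation}\label{eq:big}
|(R\K)^i\xi_j'|\le Ce^{H^3-ci/L}e^{-\lambda_*(x-b_j)},\qquad i\ge0 .
\end{equation}
If $i\le H^5+1$ and $x-b_j\le L-H^6/3$, Gaussian decay improves this bound to $e^{-cH^7}(1\wedge e^{-\lambda_*(x-b_j)})$. In particular, \eqref{eq:noise} holds for every $j$ on $\{x\le b_j+L/2\}$.

\medskip\noindent\emph{Step 3. The remainder.}
Let $j=n-1$, write $\eps=\eps_j$, and fix $y$. Let $\mathrm E$ denote expectation over a standard Gaussian vector $\zeta\in\R^d$, and put
\[
\Delta=h_j(y+\zeta)-h_{j+1}(y),\qquad\text{so that}\quad|\Delta|\le C\eps(1+|\zeta|).
\]
For any function $F$,
\begin{equation}\label{eq:frame}
\K[F^{h_j}](x+h_{j+1}(y),y)=\mathrm E\big[(\K_1F)(x-\Delta,y+\zeta)\big].
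\end{equation}
In this step, functions on $\R\times\T$ are read at $(x+h_{j+1}(y),y)$, and errors are measured in $\|\cdot\|_1$. Note that $\|\K_1f(\cdot-\Delta)-\K_1f\|_i\le C|\Delta|e^{\mu|\Delta|}\|f\|_i$.

By \eqref{eq:h}, $\mathrm Ee^{\mu\Delta}=e^{-\mu e_j}$. Thus $\mathrm E\Delta=-e_j-\frac\mu2\mathrm E\Delta^2+O(\eps^3)$, and Taylor's formula gives
\[
\K g(\phi^{h_j})-\phi^{h_{j+1}}=\mathrm E\phi(x-\Delta)-\phi(x)=-e_j\phi_1-\tfrac12\mathrm E[\Delta^2](\phi_1'+\mu\phi_1)+O(\eps^3).
\]
By \eqref{eq:frame} and (b), $\K[(V_1r_j)^{h_j}]=\mathcal A_1Pr_j+O(\eps^3)$. By \eqref{eq:frame}, (c) and Lemma~\ref{lem:flux}, for $i=1,2$,
\begin{equation}\label{eq:tail}
\K[(V_i\chi)^{h_j}w_j]-\chi^{h_{j+1}}R\K w_j=\sigma_jf_i+O(\eps\sigma_j+\eta^5).
\end{equation}
Now expand $g(\rho_j)$ around $\phi^{h_j}$ using \eqref{eq:dec}. The quadratic error is $O(\eps^4)$, because $\chi\varpi^2\le\omega_1$. The noise that is not absorbed by $\chi^{h_{j+1}}w_{j+1}$ is $(1-\chi^{h_{j+1}})\xi_{j+1}=O(\eta^6)$. Since $e_j\phi_1=\Pi_1(\sigma_jf_1+Pr_j)$, we obtain
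\[
r_{j+1}=(\mathcal A_1-\Pi_1)Pr_j+\sigma_j(f_1-\Pi_1f_1)-\tfrac12\mathrm E[\Delta^2](\phi_1'+\mu\phi_1)+O(\eps^3).
\]
By Lemma~\ref{lem:gap}, the three explicit terms are annihilated by $\psi_1$. This proves the second bound in (b). Their total norm is at most $((1-c)C_1+C)\eps^2$, with $C$ independent of $C_1$. The first bound follows if $C_1$ is large enough.

\medskip\noindent\emph{Step 4. The linear part.}
By (a), $b_j\le b_n+CH(1+(n-j)/B)$. By \eqref{eq:exp}, $R\K$ multiplies $e^{-\lambda_*x}$ by at most $e^{-c/L}$. So the noise bounded by (G4) or \eqref{eq:noise}, together with the terms \eqref{eq:big} from earlier excursions, contributes at most
\begin{equation}\label{eq:small}
e^{CH}\eta^6e^{-\lambda_*(x-b_n)}
\end{equation}
to $|w_n|$. Before the first excursion, and for $n=\tau$, there is no other contribution. For $\tau<n\le\tau'$, Step~2 shows that \eqref{eq:small} bounds $|w_n|$ on $\{x-b_n\le L-H^6/2\}$, and that $|w_n|\le e^{2H^3}e^{-\lambda_*(x-b_n)}$ everywhere. This proves the first claim of (c) for all these $n$.

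For $x-b_n\ge L/2$, the difference $\rho_n-w_n=(\phi+r_n)^{h_n}$ is smaller than \eqref{eq:small}. Integrate $e^{\lambda_-(x-b_n)}\rho_n$ over $L/2\le x-b_n\le2L$ when $n=\tau$, and over $L/2\le x-b_n\le L-H^6/2$ when $n=\tau'$. This gives (d), with the better bound $e^{CH}\eta^6$.

By this bound and (G1), $\rho_{\tau'}-v_{\tau'}$ is bounded by \eqref{eq:small} for $x-b_{\tau'}\ge3L/4$. For smaller $x$, both $w_{\tau'}$ and $v_{\tau'}$ are bounded by \eqref{eq:small}. Hence $w_{\tau'}-v_{\tau'}$ is bounded by \eqref{eq:small} everywhere, and so is $w_n-w^\Cc_n$ for $n\ge\tau'$.

It remains to prove (c) for $w_n^\Cc$. With $i=n-\tau'+1$,
\[
w_n^\Cc(z)=\frac1{RN}\sum_{u\in\Cc}e^{-\lambda_-(x-x_u)}\,\gamma_i(x-x_u+\beta i)\,\pi_i(y-y_u).
\]
Here $x_u-b_\tau=L+O(H^6)$, $|y_u-y_*|\le H^8$ and $s\le e^H$.

If $n\notin I$, then either $|x-h_n|\ge c|i-T|$, or the factor $\gamma_i$ is at most $e^{-c(i-T)^2/i}$. In both cases $w_n^\Cc\le e^{-cH^4}\varpi^{h_n}$. If $n\in I$ and $|x-h_n|>H^4$, both terms in (c) are at most $e^{-cH^4}\varpi$.

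Suppose that $n\in I$ and $|x-h_n|\le H^4$. Write $\pi_i$ as a sum of Gaussian densities over the lifts of $y-y_*$. The lifts of length greater than $J$ contribute $e^{-cH^4}$. In each remaining term, and in $\gamma_i$, replace the variance $i=T+O(J)$ by $T$ and move the argument by $O(H^8)$. This produces $S_n$, with a relative error
\[
O(J^3/L^2+JH^8/L)=O(L^{-2/5})=o(\eps_n).
\]
This proves (c) for $y'=y$. The general case follows from $[h_n]\le\eps_n$ and Lemma~\ref{lem:heat}(i) with $A=H^4$.
\end{proof}

\begin{cor}\label{cor:rho}
For $n<n_\dagger$, we have $|\rho_n-\phi^{h_n}|\le C\eps_n^2\big(1\wedge e^{-\mu(x-h_n)/2}\big)$. Moreover, $\rho_n\ge e^{-CH^2}$ on $\{x\le b_n+2H^2\}$.
\end{cor}

\begin{proof}
The first bound follows from (b) and (c). It implies the second when $\eps_n\le2\eta$. Otherwise, let $\underline\rho_j(x)$ be the infimum of $\rho_j$ to the left of $x$. Since $g(\rho)\ge c\rho$ on $[0,2]$, \eqref{eq:noise} gives $\underline\rho_{j+1}(x+1)\ge c\underline\rho_j(x)-2\eta^6$ for $x\le b_j+L/3$. Iterate over the last $\lceil3H^2\rceil$ generations, starting from $\underline\rho_j(b_n-H^2)\ge1/2$.
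\end{proof}

\subsection{The descendants of the colony}

Let $c_1=a_1\lambda_-/(R\beta)$ and $\Upsilon(t)=(1+t)^\kappa-(1+t)^{\kappa-\theta}$. Define
\begin{equation}\label{eq:PhiN}
\Phi_N(s)=\frac{\int_\T\Upsilon(c_1s\pi_T)\dd y}{\int_\T(1+c_1s\pi_T)^\kappa\dd y}.
\end{equation}

\begin{proposition}\label{prop:frac}
If $\tau+2B<n_\dagger$, then uniformly for $\tau+B\le n\le\tau+2B$ and $|x-b_n|\le2H^2$,
\[
\frac{v_n(z)}{\rho_n(z)}=(1+o(1))\,\Phi_N(s)+O(\eta).
\]
\end{proposition}

The relative form of the error matters, because there are many small excursions.

\begin{proof}
Throughout, $\tau'\le n\le\tau+2B$. We construct an approximate solution of the linear equation driven by $\Lc_nf=\K[G(\rho_n)f]$. We then compare it with $v_n$, using the positivity of $\Lc_n$.

\medskip\noindent\emph{Step 1. The local fraction.}
Set $Y_{\tau'}=\eta$ and
\[
Y_{n+1}=\Upsilon(U_{n+1}-1)+\eta\ \text{ for }n\in I,\qquad Y_{n+1}=PY_n\ \text{ for }n\notin I.
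\]
Let $Z_n=e^{\mu(h_n-b_\tau)}$, $Z^0_n=e^{\mu(h^0_n-b_\tau)}$ and $q_n=Y_n/Z_n$. Then $Z_n/Z_n^0=1+O(J^{-1/5})$ and $\eta e^{-CH}\le q_n\le C$. In particular, $\eta^5\le\eps_n^3q_n$. We claim that
\begin{gather}
\sigma_n\le C(J/L)q_n,\qquad[\log q_n]\le C\eps_n,\label{eq:q1}\\
q_{n+1}-\frac{PY_n}{PZ_n}=a_2\sigma_n(1-q_n)+O(H^4\eps_n^3q_n).\label{eq:q2}
\end{gather}
For $n\in I$ we have $q_n\ge c(U_n-1)/U_n$, so the first bound follows from \eqref{eq:S}.

Before $I$, the function $Y_n$ is constant. Since $t|\Upsilon'|+t^2|\Upsilon''|\le C\Upsilon$, Lemma~\ref{lem:heat}(i) gives $|\nabla^iY_n|\le C(H^4/L)^{i/2}Y_n$ for $i=1,2$ and $n\le\max I+1$. After this, $P$ does not increase $\|\nabla\log Y_n\|_\infty$. By Lemma~\ref{lem:heat}(ii), $j$ further steps bring it below $CH^6j^{-1/2}e^{-cj/\ell^2}$. We use the former bound for $j\le L$ and the latter for $j>L$. This gives $|\nabla\log Y_n|\le\eps_n$, and hence the second bound in \eqref{eq:q1}.

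The left side of \eqref{eq:q2} equals $(Y_{n+1}-e^{\mu e_n}PY_n)/Z_{n+1}$. For $n\notin I$, this is $O(\eps_n^3q_n)$. For $n\in I$, put $\sigma^0_n=S_n/U_n=(1+O(J^{-1/5}))\sigma_n$, so that $U_{n+1}=(1+a_1\lambda_-\sigma_n^0)U_n$. Using $\kappa\lambda_-=\mu$ and $\theta a_1\lambda_-=a_2$, we get
\begin{align*}
Y_{n+1}&=Y_n+\mu a_1\sigma_n^0Y_n+a_2\sigma_n^0(Z_n^0-Y_n)+O\big(\sigma_n^0(\eta+\sigma_n^0Z_n^0)\big),\\
e^{\mu e_n}PY_n&=Y_n+\mu a_1\sigma_nY_n+O(\eps_n^3Y_n).
\end{align*}
Subtract, and divide by $Z_{n+1}=(1+O(\eps_n))Z_n$. The error is $O(J^{-1/5}\sigma_n+\eps_n^3q_n)$, which is $O(H^4\eps_n^3q_n)$ by \eqref{eq:q1}. This proves \eqref{eq:q2}.

\medskip\noindent\emph{Step 2. An approximate solution.}
We use the conventions of Step~3 of the previous proof, with errors now measured in $\|\cdot\|_2$. Let $\rho_n^\circ=(\phi+r_n)^{h_n}$. We have $|G(\rho_n)-V_2^{h_n}|\le C\eps_n^2(\omega_1+\chi\varpi)^{h_n}$. So \eqref{eq:tail} and \eqref{eq:q1} give
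\[
\Lc_n(\chi^{h_n}w_n^\Cc)-\chi^{h_{n+1}}w^\Cc_{n+1}=\sigma_nf_2+O(\eps_n^3q_n),\qquad
\rho^\circ_{n+1}-\Lc_n\rho_n^\circ=\sigma_nf_2+O(\eps_n^3q_n).
\]
For the second identity we also used $\rho_{n+1}=\Lc_n\rho_n+\xi_{n+1}$.

Put $\delta=q_n(y+\zeta)-q_{n+1}(y)$. By \eqref{eq:q1} and \eqref{eq:q2}, $|\delta|\le C\eps_nq_n(y)e^{|\zeta|}$. By \eqref{eq:frame},
\[
\Lc_n(q_n\rho_n^\circ)-q_{n+1}\Lc_n\rho_n^\circ=\mathrm E[\delta]\phi-\mathrm E[\delta\Delta]\phi'+O(\eps_n^3q_n).
\]
We have the exact identity $\mathrm E[\delta e^{\mu\Delta}]=e^{-\mu e_n}(PY_n/PZ_n-q_{n+1})$. With \eqref{eq:q2}, it yields
\[
\mathrm E[\delta]=-\mu\mathrm E[\delta\Delta]-a_2\sigma_n(1-q_n)+O(H^4\eps_n^3q_n).
\]
Define a corrector by $\Xi_{\tau'}=0$ and
\[
\Xi_{n+1}=\mathcal A_2P\,\Xi_n-\mathrm E[\delta\Delta](\phi'+\mu\phi)+\sigma_n(1-q_n)(f_2-a_2\phi).
\]
Both source terms are annihilated by $\psi_2$ and are $O(\eps_n^2q_n)$. Since $Pq_n=(1+o(1))q_{n+1}$, Lemma~\ref{lem:gap} gives $\|\Xi_n(\cdot,y)\|_2\le C\eps_n^2q_n(y)$. Consequently $\Lc_n\Xi_n^{h_n}=\mathcal A_2P\,\Xi_n+O(\eps_n^3q_n)$. Set
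\[
\bar v_n=q_n\rho_n^\circ+\chi^{h_n}w_n^\Cc+\Xi_n^{h_n},\qquad \Omega_n=q_n\,\omega_2^{h_n}.
\]
Adding the identities above, all explicit terms cancel, and
\begin{equation}\label{eq:res}
|\bar v_{n+1}-\Lc_n\bar v_n|\le CH^4\eps_n^3\,\Omega_{n+1}.
\end{equation}
Since $w_n^\Cc\ge0$, we have $q_n\phi^{h_n}\le\bar v_n+C\eps_n^2\Omega_n$. The drift inequality in \eqref{eq:orth} therefore gives
\begin{equation}\label{eq:lyap}
\Lc_n\Omega_n\le(1-c)\Omega_{n+1}+C\bar v_{n+1}.
\end{equation}

\medskip\noindent\emph{Step 3. Comparison.}
Let $\tilde v_n=(1-\eta)v_n+\eta\rho_n$. Then $\tilde v_{n+1}=\Lc_n\tilde v_n+\tilde\xi_{n+1}$, where $\tilde\xi$ satisfies \eqref{eq:noise}. Define $\tilde w_{\tau'}=\eta(w_{\tau'}-v_{\tau'})$ and $\tilde w_{n+1}=R\K\tilde w_n+\tilde\xi_{n+1}$. As before, $\tilde w_n$ is bounded by \eqref{eq:small}. Consider
\[
D_n=\tilde v_n-\bar v_n-\chi^{h_n}\tilde w_n .
\]
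Initially, $D_{\tau'}=(1-\eta)(1-\chi^{h_{\tau'}})v_{\tau'}+(\eta-q_{\tau'})\rho^\circ_{\tau'}$, so that $|D_{\tau'}|\le C\ell\eta\,\Omega_{\tau'}$. By \eqref{eq:res} and Lemma~\ref{lem:flux},
\[
|D_{n+1}-\Lc_nD_n|\le CH^4\eps_n^3\Omega_{n+1}.
\]
The operator $\Lc_n$ is positive. Using \eqref{eq:res} and \eqref{eq:lyap}, we obtain by induction $|D_n|\le\Gamma_n\bar v_n+\Gamma_n'\Omega_n$, where $\Gamma_{\tau'}=0$, $\Gamma'_{\tau'}=C\ell\eta$ and
\[
\Gamma_{n+1}=\Gamma_n+C\Gamma_n',\qquad\Gamma'_{n+1}=(1-c)\Gamma_n'+C(1+\Gamma_n)H^4\eps_n^3 .
\]
By \eqref{eq:eps}, $H^4\sum\eps_n^3\to0$. Hence $\Gamma_n=o(1)$ throughout, and $\Gamma_n'\le\eta^2$ for $n\ge\tau+B$.

Now let $n\ge\tau+B$ and $|x-b_n|\le2H^2$. There $(\omega_2+\varpi)/\phi\le e^{CH^2}$, so $\tilde v_n=(1+o(1))q_n\rho_n$. The functions $Y_n$ and $Z^0_n$ have followed the heat flow for a time much longer than $\ell^2$. They are therefore equal to their spatial means, up to a factor $1+o(1)$. Finally, $U_{\max I+1}=1+(1+o(1))c_1s\pi_T(\cdot-y_*)$. Thus $q_n=(1+o(1))\Phi_N(s)+O(\eta)$, which ends the proof.
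\end{proof}

\section{The population seen from the tip}\label{sec:tip}

In both theorems $cN^{\alpha-1}\le n_N\le N^{\alpha-1}e^{o(H)}$. Put $n_*=n_\dagger\wedge n_N$. We say that an individual is in the \emph{tip} if its lead exceeds $H^2$, and in the \emph{bulk} otherwise. It is in the \emph{band} if $|\bar x_u|\le H^2$.

\subsection{Rough bounds}

\begin{lemma}\label{lem:band}
W.h.p., for all $n\le n_*$, condition (G4) holds. W.h.p., for all $L^2<n\le n_*$, every $u\in\Nc_n$ with $\bar x_u\ge-H^2$ has an ancestor in the band in one of the previous $L^2$ generations.
\end{lemma}

\begin{proof}
Fix $z$ and condition on $\Fc_{n-1}$. Divide the expression in (G4) by $1\wedge e^{-\lambda_*(x-b_n)}$. The result is a centred Poisson integral. Its integrand is nonnegative and at most $Ce^{-\lambda_-H^4/2}$. By (G1), the mean of the uncentred integral is at most $Ce^{H^3}$. By Bernstein's inequality, the deviation exceeds $\eta^6/2$ with probability at most $\exp(-e^H)$, which is smaller than any power of $N$. Outside an event of such probability there are at most $N^5$ individuals. The gradient in $z$ is then polynomially bounded, and the region $|x|>N^4$ is controlled by Gaussian decay. A union bound over $n$ and over a net of polynomial size proves (G4).

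By Corollary~\ref{cor:rho}, $G(\rho)\le R+o(1)$ outside the band. Let $n_0=n-\lfloor L^2\rfloor$. Consider the sum of $e^{\mu(x_u-b_{n_0})}$ over the individuals whose line has avoided the band since generation $n_0$. It starts below $N^2$, by (G1). Until $n_\dagger$, its conditional mean is multiplied at each step by at most $e^{-\beta^2/4}$, by \eqref{eq:exp}. The unconstrained last step costs a bounded factor. So the expected number of offending individuals in generation $n$ is at most $N^2e^{CH^2-cL^2}$. Sum over $n$.
\end{proof}

We now dominate the tip by a branching random walk with immigration. Fix $n_0\ge-1$, condition on $\Fc_{n_0}$, and take $b_{n_0}$ as origin. Define a forest $\Tc$ on the generations $(n_0,n_0+4B]$ as follows. In each generation, new roots form an independent Poisson process with intensity
\[
CN\big(1\wedge e^{-\lambda_+(x-2H^2)}\big)\ind_{x\le L-H^4}\dd z.
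\]
Each member $u$ has children at the points of a Poisson process with intensity $R(1+B^{-2})\K\delta_{z_u}$.

Until $n_\dagger$, the bulk of each true generation is Poisson, with an intensity smaller than that of the roots. The tip children of each individual form an independent Poisson process. By Corollary~\ref{cor:rho}, its intensity is smaller than the offspring intensity in $\Tc$. By adding independent points, we can thus construct $\Tc$ so that the following holds up to generation $n_\dagger$ included:
\begin{quote}
Every bulk individual is a root, and the tip children of a true individual belonging to $\Tc$ are among its children in $\Tc$.
\end{quote}
If $n_0=-1$, we also make every member of $\Nc_0$ a root. This is possible w.h.p., since then none lies beyond $L-H^4$. On the event of Lemma~\ref{lem:band}, $\Tc$ contains every true individual of generation greater than $n_0+L^2$, and every true individual if $n_0=-1$. Leads and positions in $\Tc$ differ by $O(H)$.

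By \eqref{eq:exp}, the descendants $j$ generations after a member at $x$ satisfy
\begin{equation}\label{eq:m1}
\E\sum e^{\lambda x_u}\le2e^{\lambda x}e^{j((\lambda-\mu)^2-\beta^2)/2}.
\end{equation}
Summing over all generations of $\Tc$, we obtain for $\lambda\in[\lambda_-,\lambda_+]$ and $A\in\R$
\begin{equation}\label{eq:m2}
\E\sum_{u\in\Tc}e^{\lambda x_u}\le Ne^{CH^2},\qquad
\frac1{N^2}\E\sum_{u\in\Tc}e^{2\lambda_-x_u}\ind_{x_u\le L-A}\le N^{1-\alpha}e^{CH^2-(2\lambda_--\lambda_+)A}.
\end{equation}
The second bound follows from the first with $\lambda=\lambda_+$, because $2\lambda_->\lambda_+$.

\begin{lemma}\label{lem:rough}
W.h.p. the following hold.
\begin{enumerate}
\item[(i)] Conditions (G1)--(G3) hold for all $n\le n_*$. The two individuals in (G2) have a common ancestor fewer than $HA$ generations before $n$.
\item[(ii)] With $\bar Q_n=\int e^{\lambda_+(x-b_n)}\dd\nu_n$, we have $\sum_{n\le n_*}\bar Q_n\le N^{\alpha-1}e^{CH^2}$. In particular, for $A\ge H^2$, at most $e^{CA}$ individuals up to generation $n_*$ have lead above $L-A$.
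\item[(iii)] No lead exceeds $L-H^4$ in the generations $[n_N-3B,n_*]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (ii) and (iii) follow from \eqref{eq:m2} and Markov's inequality. For (i), fix $n$ and use $\Tc$ with $n_0=(n-4B)\vee(-1)$. We may discard any event of probability at most $N^{1-\alpha}e^{-H^2}$, since these probabilities sum to $o(1)$ over $n\le n_N$.

\emph{Condition (G1).} By \eqref{eq:m2}, we may assume that no member of $\Tc$ lies beyond $L+H^{5/2}$. Consider the sum of $e^{\lambda_-x_u}/N$ over the members of generation $n$ whose line stays below this level. Its mean is at most $e^{CH^2}$. As the roots are Poisson, its variance is the expected sum over pairs with the same root. Decompose these pairs at their most recent common ancestor, and use \eqref{eq:m1} and \eqref{eq:m2}. The variance is at most $N^{1-\alpha}e^{CH^{5/2}}$, and Chebyshev's inequality gives (G1).

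\emph{Condition (G2).} Call a member \emph{high} if it lies beyond $L-2A$. The expected number of high members is at most $N^{1-\alpha}e^{CA}$. The expected number of high pairs with different roots is at most the square of this, so we discard such pairs.

Consider next high pairs $u,u'$ whose most recent common ancestor $u_0$, possibly equal to $u'$, lies at least $HA$ generations before $u$. Apply \eqref{eq:m1} with $\lambda=\lambda_+$ to the line of $u'$, and with $\lambda=\mu$ to the line of $u$. The expected number of these pairs is at most
\[
CB\,\E\sum_{u_0\in\Tc}e^{(\lambda_++\mu)(x_{u_0}-L+2A)}\ind_{x_{u_0}\le L+H^{5/2}}\,e^{-\beta^2HA/2}\le N^{1-\alpha}e^{CA-cHA}.
\]
Lateral displacements in $\Tc$ are independent of everything else. So the expected number of high members whose line has moved laterally by $H^8/2$ within the last $H^7$ generations is at most $N^{1-\alpha}e^{CA-cH^9}$. This gives (G2) and the claim on ancestors.

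\emph{Condition (G3).} A failure requires a member beyond $L-H^4$ whose last step exceeds $H^4/3$. The expected number of those is at most $N^{1-\alpha}e^{CH^4-cH^8}$.
\end{proof}

\subsection{The sizes of the excursions}

Consider the branching random walk with offspring intensity $R\K\delta_{z_u}$, started from the origin. By \eqref{eq:exp}, $W_j=\sum_{|u|=j}e^{\lambda_-x_u}$ is a martingale. Let $W$ be its limit. The von Bahr--Esseen inequality with exponent $\kappa\in(1,2)$ gives $\E|W_{j+1}-W_j|^\kappa\le Ce^{-\beta^2j/2}$. Hence $\E|W-W_j|\le Ce^{-cj}$ and $\E W=1$.

We use the following theorem of Liu \cite[Theorem~2.2]{Liu}. Suppose that the weights $(A_i)$ of a multiplicative cascade have nonlattice logarithms. Suppose also that, for some $\alpha>1$, $\E\sum A_i=\E\sum A_i^\alpha=1$, $\E\sum A_i^\alpha\log^+A_i<\infty$ and $\E(\sum A_i)^\alpha<\infty$. Then the martingale limit satisfies
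\begin{equation}\label{eq:W}
\P(W>t)\sim C_Wt^{-\alpha}\quad\text{as }t\to\infty,\qquad\text{with }0<C_W<\infty .
\end{equation}
These conditions hold here, by \eqref{eq:exp}.

We can now fix the timescales. In Theorem~\ref{thm:main}, define $s_N$ by $\int_{\R^d}(c_1s_N\gamma_T^{\otimes d})^\kappa=\ell^d$. In Theorem~\ref{thm:cross}, let $c_1s_N=\ell^d$. In both cases,
\begin{equation}\label{eq:tN}
t_N=\frac{N^{\alpha-1}s_N^\alpha}{C_WR\beta\,\ell^d}.
\end{equation}
In the first case $s_N^\kappa$ is a constant multiple of $\ell^dT^{d(\kappa-1)/2}$, so $t_N$ has the announced form.

\begin{proposition}\label{prop:poisson}
W.h.p. $n_\dagger>n_N$. The point process $\sum_k\delta_{(\tau_k/t_N,\,s_k/s_N)}$ converges in law on $[0,t_0]\times(0,\infty]$ to a Poisson process with intensity $\mathrm dt\otimes\alpha u^{-1-\alpha}\dd u$. Moreover,
\begin{equation}\label{eq:smalljumps}
\sum_{k:\,\tau_k\le n_N}(s_k/s_N)^2\,\ind_{\eta\le s_k\le\delta s_N}\longrightarrow0
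\end{equation}
in probability, as $N\to\infty$ and then $\delta\to0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rough}(ii), it is enough to consider the first $e^{CH^4}$ excursions.

\medskip\noindent\emph{Step 1. One excursion.}
Since $G$ is bounded, a first moment bound gives, for any individual and any $D\ge H^6/2$,
\begin{equation}\label{eq:disp}
\P(\text{a descendant is displaced by at least $D$ within $\lceil H^5\rceil$ generations})\le e^{-cH^7-\lambda_-D}.
\end{equation}
Suppose that $\tau_k<n_\dagger$, and let $\mathcal D_k=\{u\in\Nc_{\tau_k}:\bar x_u>L-2H^6\}$. By (G1) and \eqref{eq:disp}, the colony descends from $\mathcal D_k$, except with conditional probability $e^{-cH^7}$.

By (G1), $|\mathcal D_k|\le e^{CH^6}$. By Corollary~\ref{cor:rho}, $|G(\rho_n)-R|\le CN^{-1/4}$ beyond $b_n+L/2$. We can therefore couple the descendants of $\mathcal D_k$ with independent copies of the branching random walk, which are independent of $\Fc_{\tau_k}$. Except with probability $N^{-c}$, the two agree and stay beyond lead $2L/3$ until $\tau_k'\wedge n_\dagger$. Continue the copies with independent randomness, let $W^u$ be their martingale limits, and add these variables to $\Fc_{\tau_k'}$. Put
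\[
\tilde s_k=\sum_{u\in\mathcal D_k}m_uW^u,\qquad \mathsf r_k=\sum_{u\in\mathcal D_k}m_u^\alpha .
\]
By Proposition~\ref{prop:front}(d), the descendants outside $\Cc_k$ have total value at most $\eta^5$. Replacing the martingales by their limits costs $e^{-cH^5}$ in mean. A union bound shows that w.h.p.
\begin{equation}\label{eq:stilde}
|s_k-\tilde s_k|\le\eta^4\ \text{ whenever }\tau_k'<n_*,\qquad s_k\le\tilde s_k+\eta^4\ \text{ whenever }\tau_k'\le n_* .
\end{equation}
By Proposition~\ref{prop:front}(d) again, $\sum_{\mathcal D_k}m_u\le\eta^5$. Lemma~\ref{lem:jump} gives, uniformly for $t\ge\eta^4$,
\begin{equation}\label{eq:condtail}
\P(\tilde s_k>t\mid\Fc_{\tau_k})=(1+o(1))\,C_Wt^{-\alpha}\,\mathsf r_k .
\end{equation}

\medskip\noindent\emph{Step 2. A law of large numbers.}
We show that, in probability and uniformly in $n<n_*$,
\begin{equation}\label{eq:LLN}
N^{\alpha-1}\sum_{\tau_k\le n}\mathsf r_k=R\beta\ell^d\,n+o(\ell^dt_N).
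\end{equation}
Let $F(x)=\int_{-\infty}^{x+\beta}\gamma_1$, and set
\[
Q_n=R\int_{x>b_n+H^3}e^{\lambda_+(x-b_n)}\rho_n\dd z=\int e^{\lambda_+(x-b_n)}F(x-b_n-H^3)\dd\nu_n\le\bar Q_n .
\]
Call $n$ \emph{calm} if it lies in no interval $[\tau_k,\tau_k+B)$. All but $e^{CH^4}$ generations are calm.

For calm $n$, we have $\eps_n\le2\eta$ and $|h_n-b_n|+|b_{n+1}-b_n|\le C\ell\eta$. By Corollary~\ref{cor:rho}, $g(\rho_n)=(1+O(e^{-cH^3}))R\rho_n$ for $x-b_n\ge H^3/2$. The same corollary gives $e^{\lambda_+(x-b_n)}\rho_n=1+o(1)$ for $H^3/2\le x-b_n\le2H^3$. The function $F-\ind_{(0,\infty)}$ has Gaussian tails and integral $\beta$. Use the second expression for $Q_{n+1}$ and the first for $Q_n$. We obtain
\[
\E[Q_{n+1}\mid\Fc_n]=Q_n+(1+o(1))R\beta\ell^d+O(e^{-cH^3})\bar Q_n .
\]
No lead in $\Nc_n$ exceeds $L-H^4$, so
\[
\operatorname{Var}(Q_{n+1}\mid\Fc_n)\le\frac CN\int e^{2\lambda_+(x-b_n)}\dd\nu_n\le CN^{\alpha-1}e^{-\lambda_+H^4}\bar Q_n .
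\]
By Lemma~\ref{lem:rough}(ii) and Lenglart's inequality, the sum of $Q_{j+1}-Q_j$ over calm $j<n$ is thus $R\beta\ell^dn+o(\ell^dt_N)$. This sum telescopes to
\[
\sum_{\tau_k\le n}Q_{\tau_k}-\sum_{\tau_k+B\le n}Q_{\tau_k+B}-Q_0+Q_n\ind_{n\text{ calm}} .
\]
By (G1), leads below $L-A$ contribute at most $N^{\alpha-1}e^{H^3-2\beta A}$ to any $Q_j$. With $A=H^4$, this disposes of the last two terms. By (G2), no lead exceeds $L-H^6$ in generation $\tau_k+B$. Hence $Q_{\tau_k+B}$ and $|Q_{\tau_k}-N^{\alpha-1}\mathsf r_k|$ are at most $N^{\alpha-1}e^{-cH^6}$. These errors remain negligible after summing over $e^{CH^4}$ excursions. This proves \eqref{eq:LLN}.

\medskip\noindent\emph{Step 3. Conclusion.}
By \eqref{eq:condtail} and \eqref{eq:LLN}, the conditional probabilities of the events $\{\tilde s_k>e^H/2\}$, for $\tau_k<n_*$, sum w.h.p. to at most $e^{-\alpha H+o(H)}$. By \eqref{eq:stilde}, (G5) holds w.h.p. for all $n\le n_*$. With Lemmas~\ref{lem:band} and \ref{lem:rough}, this gives $n_\dagger>n_N$ w.h.p.

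By \eqref{eq:tN}, \eqref{eq:condtail} and \eqref{eq:LLN},
\[
\sum_{\tau_k\le tt_N}\P(\tilde s_k>us_N\mid\Fc_{\tau_k})\longrightarrow t\,u^{-\alpha}
\]
in probability, and the largest term tends to zero. Also, $\tilde s_k$ is $\Fc_{\tau_{k+1}}$-measurable. For an adapted array, these properties imply convergence of the point process to the Poisson process with that intensity \cite[Theorem~3.1]{DR}.

Finally, integrating \eqref{eq:condtail} shows that the conditional means of $(\tilde s_k/s_N)^2\ind_{\eta/2\le\tilde s_k\le2\delta s_N}$ sum w.h.p. to at most $C\delta^{2-\alpha}$. Lenglart's inequality and \eqref{eq:stilde} complete the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:cross}}\label{sec:proof}

We work on the events of Section~\ref{sec:tip}. By Lemma~\ref{lem:rough}(iii), the front is flat in generation $n=n_N$. By Corollary~\ref{cor:rho}, the tip then contains at most $CN\int_{x>b_n+H^2}\rho_n=o(N\ell^d)$ individuals. The integral of $\rho_n$ over $\{-H^2/2<x-b_n<0\}$ is at least $c\ell^dH^2$. By (G1), the population to the left of the band contributes only $o(1)$ to it. So the band contains more than $N\ell^d$ individuals, and w.h.p. the whole sample lies in the band. By Lemma~\ref{lem:band}, each sampled lineage then visits the band at least once every $L^2$ generations.

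Given all positions, a lineage is a Markov chain. We construct the sampled lineages from independent \emph{copies} of this chain, one for each sampled individual. After a merger, the merged lineage follows the copy with the smallest label.

\subsection{Step 1: mergers occur only at large leads}

\begin{lemma}\label{lem:ord}
W.h.p., no two sampled lineages merge in an individual with lead at most $L-H^3$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:rho}, a copy located in the bulk chooses any prescribed parent with probability at most $e^{CH^2}/N$. So the probability of a merger in which one of the two children lies in the bulk is at most $n_Ne^{CH^2}/N$. This tends to zero because $\alpha<2$.

Consider a merger in $u_0\in\Nc_n$, with $\bar x_{u_0}\le L-H^3$ and both children in the tip. Follow the two lineages forward in time from these children. Let $u_1$ and $u_2$ be their last individuals before they first return to the bulk. These belong to generations at most $n+L^2$. Given the positions, the two copies enter a prescribed pair $(u_1,u_2)$ from the bulk with probability at most $e^{CH^2}N^{-2}$. From there until they meet, they have the law of the ancestral lines of $u_1$ and $u_2$.

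The probability of such a merger is thus at most $e^{CH^2}N^{-2}$ times the expected number of pairs of tip individuals joined through the tip to such a $u_0$. By Lemma~\ref{lem:band}, we may restrict to those $u_0$ that belong to $\Tc$, taken with $n_0=(n-B)\vee(-1)$. Tip individuals satisfy $1\le e^{\lambda_-x}$ in the coordinates of $\Tc$. By \eqref{eq:m1} and \eqref{eq:m2}, the probability is at most
\[
e^{CH^2}L^4N^{-2}\,\E\sum_{u_0\in\Tc}e^{2\lambda_-x_{u_0}}\ind_{x_{u_0}\le L-H^3/2}\le N^{1-\alpha}e^{-cH^3}.
\]
Sum over $n\le n_N$.
\end{proof}

By Lemma~\ref{lem:rough}(ii) and \eqref{eq:disp}, w.h.p. the following holds for all $k$. If an individual of generation in $[\tau_k,\tau_k')$ has lead above $L-H^3$, then all its descendants in generation $\tau_k'$ belong to $\Cc_k$.

Thus every merger is preceded, backward in time, by two copies passing through the same colony. It occurs in one of the at most $e^{CH^3}$ excursions that contain a lead above $L-H^3$. Conversely, by Lemma~\ref{lem:rough}(i), lineages that pass through the same colony merge within $H^7$ further generations.

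\subsection{Step 2: the fraction taken by a colony}

We claim that $\Phi_N(us_N)\to\Phi(u)$ locally uniformly on $(0,\infty)$, where
\[
\Phi(u)=\frac{u^\kappa}{1+u^\kappa}\quad\text{in the setting of Theorem~\ref{thm:main}},
\]
and $\Phi$ is as stated in the setting of Theorem~\ref{thm:cross}.

The second case follows from \eqref{eq:PhiN}, because $\ell^d\pi_T(\ell\,\cdot)\to\Theta$ uniformly. In the first case $\ell/\sqrt T\to\infty$ and $s_NT^{-d/2}\to\infty$. The functions $\Upsilon(t)$ and $(1+t)^\kappa-1$ are both equivalent to $t^\kappa$ at infinity, and both are bounded by $C(t+t^\kappa)$. Rescale $y$ by $\sqrt T$ and use dominated convergence. By the definition of $s_N$, the numerator in \eqref{eq:PhiN} is $(u^\kappa+o(1))\ell^d$, and the denominator is $(1+u^\kappa+o(1))\ell^d$. This proves the claim.

In both cases $c\le s_N\le C\ell^d$. The bound $\Upsilon(t)\le C(t+t^\kappa)$ therefore also gives
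\begin{equation}\label{eq:Phibound}
\Phi_N(us_N)\le Cu,\qquad 0\le u\le1 .
\end{equation}

\subsection{Completing the proof}

Stop a copy at its first visit to the band, backward in time, during $(\tau_k+B,\tau_k+2B]$. W.h.p. such a visit takes place for every $k$. Given the positions and the path up to this visit, Proposition~\ref{prop:frac} shows that the copy passes through $\Cc_k$ with probability
\begin{equation}\label{eq:hit}
(1+o(1))\Phi_N(s_k)+O(\eta).
\end{equation}

Fix $\delta\in(0,1)$. By Step~1, \eqref{eq:Phibound} and \eqref{eq:hit}, the conditional probability of a merger in an excursion with $s_k\le\delta s_N$ is at most
\[
C\sum_k(s_k/s_N)^2\ind_{\eta\le s_k\le\delta s_N}+Ce^{CH^3}\eta^2,
\]
up to an error that tends to zero in probability. By \eqref{eq:smalljumps}, this vanishes as $N\to\infty$ and then $\delta\to0$.

The number of excursions with $s_k>\delta s_N$ is tight. Their rescaled times and sizes converge to the atoms $(t,u)$, $u>\delta$, of the Poisson process of Proposition~\ref{prop:poisson}, whose law is invariant under time reversal. In particular, w.h.p. none of them is within $3B=o(t_N)$ generations of a given observation time. By \eqref{eq:hit} and the Markov property, the events that the various copies pass through these colonies are asymptotically independent, with probabilities $\Phi(u)$.

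In the limit, at each atom with $u>\delta$, every block is thus marked independently with probability $\Phi(u)$, and the marked blocks merge. Since $\int_0^1\Phi(u)^2u^{-1-\alpha}\dd u<\infty$, we may let $\delta\to0$. We obtain the Poisson construction \cite{Pit} of the $\Lambda$-coalescent in which $x^{-2}\Lambda(\mathrm dx)$ is the image of $\alpha u^{-1-\alpha}\dd u$ under $\Phi$. This proves Theorem~\ref{thm:cross}.

For $\Phi(u)=u^\kappa/(1+u^\kappa)$, the image measure gives mass $((1-x)/x)^{\alpha/\kappa}$ to $(x,1)$. Since $\alpha/\kappa=p$, its density is $p\,x^{-1-p}(1-x)^{p-1}$. This proves Theorem~\ref{thm:main}.\qed

\section{Appendix}

\begin{lemma}\label{lem:trunc}
The original and truncated systems can be coupled so that w.h.p., up to generation $N$, they have the same individuals in $\{x>-N^2\}$, with the same ancestral lines. These lines stay in $\{x>-N^3\}$.
\end{lemma}

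\begin{proof}
Declare the members of generation $0$ in $\{x>-N^3\}$ to be shared. Couple maximally the Poisson processes of children of each shared individual on $\{x>-N^3\}$, and declare the common children to be shared. Let $\delta_n$ be the density of the expected unshared part of $\nu_n$, summed over the two systems. The function $G$ is bounded, and $|G(a)-G(b)|\,(a\wedge b)\le C|a-b|$. Hence
\[
\delta_{n+1}\le C\K\delta_n+C\ind_{x\le-N^3},\qquad\text{and so}\qquad \delta_n\le\sum_{j\le n}C^{j+1}\K^j\ind_{x\le-N^3}.
\]
For $n\le N$, Gaussian decay gives $N\int_{x>-N^2}\delta_n\le e^{-N}$.
\end{proof}

\begin{lemma}[One big jump]\label{lem:jump}
Let $(W^u)$ be a finite family of independent copies of $W$, and let $m_u\ge0$ satisfy $\sum m_u\le\delta t$. As $\delta\to0$, uniformly in $(m_u)$ and $t$,
\[
\P\Big(\sum m_uW^u>t\Big)=(1+o(1))\,C_Wt^{-\alpha}\sum m_u^\alpha .
\]
\end{lemma}

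\begin{proof}
We may take $t=1$. Let $\Sigma=\sum m_u^\alpha\le\delta^\alpha$. By \eqref{eq:W}, for fixed $a>0$,
\[
\sum\P(m_uW^u>a)=(1+o(1))C_Wa^{-\alpha}\Sigma.
\]
With $a=1$, independence gives the lower bound.

Fix $0<a<b<1/2$. If the sum exceeds $1$, then one term exceeds $1-b$, or two terms exceed $a$, or the terms not exceeding $a$ sum to more than $b$. The second event has probability $O(a^{-2\alpha}\Sigma^2)$. The sum in the third has mean at most $\delta$ and variance at most $Ca^{2-\alpha}\Sigma$. So the third event has probability at most $Ca^{2-\alpha}\Sigma/(b-\delta)^2$. Let $\delta\to0$, then $a\to0$, then $b\to0$.
\end{proof}

\end{document}
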